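# Quantitative $H$-theorem at negative temperature: entropy production in the random exchange model with bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random exchange model with bounded individual energies admits equilibrium states at both signs of the temperature. Its Boltzmann entropy is known to be non-decreasing, but this gives no rate of convergence. Here we determine the entropy production of the model up to universal constants. Let $m$ be the mean energy in units of the bound. In the thermodynamic limit, each time step recovers at least a fraction $m(1-m)/100$ of the missing entropy, for every initial state of finite entropy. No fraction larger than $\min(m,1-m)$ is possible. We then prove the corresponding result for $N$ particles with arbitrary initial correlations. The relative entropy decays exponentially, at a rate per particle that does not depend on $N$ and has the optimal dependence on $m$.

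## 1. Introduction

When the constituents of an isolated system can hold only a limited amount of energy, the entropy may decrease as the total energy grows. The resulting states have negative absolute temperature. They describe vortices in two dimensions [2], and have been produced with nuclear spins [3] and cold atoms [4]. Their status as equilibrium states has been much discussed [5].

Lucente, Baldovin, Puglisi and Vulpiani [1] approached this question through a version of Ulam's random exchange model in which each energy has an upper bound. Adapting an argument of Apenko [6], they proved that the Boltzmann entropy cannot decrease under the nonlinear equation describing infinitely many particles. They also observed exponential relaxation numerically. To prove such relaxation for all initial states, one needs to know how much entropy a collision produces.

A bound on the entropy production proportional to the missing entropy is known in kinetic theory as Cercignani's conjecture. For the usual Boltzmann equation it is false in general [7], although it holds for suitable collision rates [8]. For Kac's $N$-particle model the best constant vanishes like $1/N$ [8, 9], and its exact value was recently found [10]. Caputo and Salez [11] obtained a discrete-time bound of the same order, which covers Ulam's model without bounds. For the continuous-time limit equation of that model, Cao, Jabin and Motsch [12] proved algebraic decay of the relative entropy. Linear inequalities are available for some collision models on finite state spaces [14, 15], and convergence has been proved for a discrete wealth model with a ceiling [13]. We are not aware of an earlier bound on the entropy production of the model of [1].

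In this paper we show that the bound on the energies restores the linear inequality, both for the nonlinear equation and uniformly in $N$. In both cases the best constant is of order $1/(1+|\beta|)$, where $\beta$ is the inverse temperature. The proof for the nonlinear equation uses monotone transport and the concavity of the logarithm, in the spirit of [16–18]. Its new ingredient is a displacement that respects both the bounds and the conservation law. The proof for $N$ particles uses the criterion of [11] and a bisection scheme of the kind used for lattice gases [19]. Applied directly to collisions, that criterion gives only a rate $1/N$. We gain a factor of order $N$ by applying it to the energy of a random half of the system.

Section 2 introduces the model and some properties of its equilibrium state. Section 3 contains the quantitative $H$-theorem for the nonlinear equation, and Section 4 the one for $N$ particles. Section 5 discusses the results.

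## 2. Model

Consider $N$ particles with energies $x_i\in[0,1]$, measured in units of the bound. At each step a pair $i,j$ is chosen uniformly at random. Its energy $s=x_i+x_j$ is redistributed according to

$$x_i'=(s-1)_++\alpha\,\ell(s),\qquad x_j'=s-x_i',\qquad \ell(s)=\min(s,2-s),\tag{1}$$

with $\alpha$ uniform in $[0,1]$. The outgoing pair is thus uniform on the *collision segment* $\{x+y=s\}\cap[0,1]^2$, as in [1].

In the thermodynamic limit the single-particle density evolves by $\rho_{t+1}=T\rho_t$. Here $T\rho$ is the density of $x_i'$ when $x_i,x_j$ are independent with density $\rho$. The mean energy $m\in(0,1)$ is conserved, and the equilibrium is

$$\gamma(x)=\gamma_\beta(x)=\frac{\beta e^{-\beta x}}{1-e^{-\beta}},$$

with $\beta$ fixed by $m$. The temperature is negative when $m>1/2$. With $S_B[\rho]=-\int\rho\log\rho$, the missing entropy is the relative entropy

$$K(\rho)=\int\rho\log\frac{\rho}{\gamma}=S_B[\gamma]-S_B[\rho].$$

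The reflection $x\mapsto1-x$ commutes with the dynamics and reverses the sign of $\beta$, so proofs may be restricted to $\beta\ge0$.

Let $V=m(1-m)$ and let $\sigma^2$ be the variance of $\gamma$. We shall need

$$\max\gamma\le\frac1{\min(m,1-m)},\qquad \sigma\le\min(m,1-m),\qquad \sigma^2\le\frac V3,\qquad \beta^2V^2+4V\ge1.\tag{2}$$

By continuity it suffices to check these for $\beta>0$. Since $\gamma'=-\beta\gamma$, integration by parts gives

$$\gamma(0)=\gamma(1)+\beta,\qquad \gamma(1)+\beta m=1,\qquad 1-2m=\beta(V-\sigma^2).$$

The first two identities imply $m\gamma(0)\le1$ and $\beta m\le1$. The third then gives $\sigma\le m$. It also gives $\beta V\ge1-2m$, whose square is the last bound in (2). Finally, put $h=3(1-2m)-2\beta V=\beta(V-3\sigma^2)$. From $dm/d\beta=-\sigma^2$ we get $d(\beta^2h)/d\beta=2\beta^3(1-2m)\sigma^2\ge0$, so $h\ge0$.

These relations also show that $1/(4+|\beta|)\le V\le\min(m,1-m)\le1/|\beta|$.

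## 3. Quantitative $H$-theorem

Let $\kappa_\infty(m)$ be the largest number such that

$$S_B[T\rho]-S_B[\rho]\ge\kappa_\infty(m)\,\big(S_B[\gamma]-S_B[\rho]\big)$$

for every density $\rho$ with mean $m$ and finite entropy. The $H$-theorem of [1] states that $\kappa_\infty\ge0$. We prove that

$$\boxed{\ \frac{m(1-m)}{100}\le\kappa_\infty(m)\le\min(m,1-m).\ }\tag{3}$$

In particular $K(\rho_t)\le(1-V/100)^tK(\rho_0)$. We also prove a bound that is stronger far from equilibrium:

$$K(\rho)-K(T\rho)\ge\big(V-\sigma\sqrt V\big)\Big(\sqrt{K(\rho)+2}-\sqrt2\Big)^2.\tag{4}$$

Before the proof, we point out the difficulty. Transport proofs of entropy inequalities move each particle toward its equilibrium position. Here a pair can only move along its collision segment, and that segment is very short when both particles are nearly empty or nearly full. The displacement must vanish at the ends of the segment and still control the entropy of each particle.

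### 3.1. Entropy produced by a collision

Let $\eta(x,y)=\rho(x)\rho(y)$, and denote averages over $\eta$ by $\langle\cdot\rangle$. After the collision the pair has density $\eta'(x,y)=(\rho*\rho)(x+y)/\ell(x+y)$. Put $\Delta=\langle\log(\eta/\eta')\rangle$.

The ratio $\eta'/(\gamma\otimes\gamma)$ depends only on $x+y$, which has the same law under $\eta$ and $\eta'$. Both marginals of $\eta'$ equal $T\rho$. Therefore, as in [1, 6],

$$2K(\rho)=\Delta+\int\eta'\log\frac{\eta'}{\gamma\otimes\gamma}\ge\Delta+2K(T\rho).\tag{5}$$

Suppose that $J\ge0$ has average one on each collision segment. Then $\eta'J$ is a probability density, and the positivity of relative entropy gives

$$\Delta\ge\langle\log J\rangle.\tag{6}$$

To construct $J$, let $F_\rho,F_\gamma$ be the distribution functions of $\rho,\gamma$, and set

$$p=F_\gamma^{-1}(F_\rho(x)),\qquad q=F_\gamma^{-1}(F_\rho(y)).$$

The map $x\mapsto p$ is non-decreasing and absolutely continuous. It fixes $0$ and $1$ and carries $\rho$ to $\gamma$. Its derivative is $p'=\rho(x)/\gamma(p)$, and we write $q'$ for the derivative of $q$ in $y$. Hence

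$$\langle p\rangle=m,\qquad \langle\log p'\rangle=S_B[\gamma]-S_B[\rho]=K(\rho).\tag{7}$$

Define the displacement

$$a(x,y)=(1-x)\,y\,p\,(1-q)-x\,(1-y)(1-p)\,q .$$

It vanishes on all four sides of the square. For $0<\theta<1$, the function $J=1+\theta(\partial_x-\partial_y)a$ therefore has average one on every collision segment. Differentiation gives

$$J=\theta Ap'+\theta Bq'+w_1,$$

where

$$A=(1-x)y(1-q)+x(1-y)q,\qquad B=(1-x)yp+x(1-y)(1-p),$$

$$w_1=1-\theta u(p,q)+\theta\zeta,\qquad u(x,y)=x+y-2xy,\qquad \zeta=(y-x)(q-p).$$

Moreover $A+B=u(x,y)-\zeta$, so that

$$w_0:=1-\theta A-\theta B=1-\theta u(x,y)+\theta\zeta .$$

We have $A,B\ge0$ and $0\le u\le1$, while $\zeta\ge0$ by monotonicity. Thus $w_0,w_1\ge1-\theta$ and $J>0$. Concavity of the logarithm, with weights $\theta A,\theta B,w_0$, yields

$$\log J\ge\theta A\log p'+\theta B\log q'+w_0\log\frac{w_1}{w_0}.\tag{8}$$

The displacement was chosen so that the average of $A$ over $y$ does not depend on $x$. Indeed $y$ and $q$ have the same mean, so

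$$\langle y(1-q)\rangle=\langle(1-y)q\rangle=m-\langle xp\rangle=:\omega,$$

and the average of $A$ over $y$ is $(1-x)\omega+x\omega=\omega$. The same holds for the average of $B$ over $x$. By (7), the first two terms of (8) contribute exactly $2\theta\omega K(\rho)$.

For the last term, Taylor's formula gives

$$w_0\log\frac{w_1}{w_0}\ge w_1-w_0-\frac{(w_1-w_0)^2}{2(1-\theta)},\qquad w_1-w_0=\theta\,[u(x,y)-u(p,q)].$$

Both $u(x,y)$ and $u(p,q)$ have mean $2V$, so the linear term averages to zero. Also $|u(x,y)-u(p,q)|\le|x-p|+|y-q|$. Writing $W^2=\langle(x-p)^2\rangle$ and using (5) and (6), we obtain

$$K(\rho)-K(T\rho)\ge\theta\,\omega\,K(\rho)-\frac{\theta^2}{1-\theta}\,W^2 .\tag{9}$$

A variable in $[0,1]$ with mean $m$ has variance at most $V$. The Cauchy–Schwarz inequality and (2) then give

$$\omega=V-\mathrm{Cov}(x,p)\ge V-\sigma\sqrt V\ge\big(1-3^{-1/2}\big)V.\tag{10}$$

Since $(x-p)^2\le x(1-p)+p(1-x)$, we also have $W^2\le2\omega$. Inserting this in (9) and choosing $1-\theta=\sqrt{2/(K(\rho)+2)}$ proves (4).

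### 3.2. Cost of the displacement

To obtain a linear bound near equilibrium as well, we show that

$$W^2\le4V\,K(\rho).\tag{11}$$

Let $\xi$ be a standard Gaussian variable, with density $\varphi$ and distribution function $\Phi$. Talagrand's inequality [16] states that the monotone coupling of $\varphi$ with another density has mean square displacement at most twice the relative entropy of that density with respect to $\varphi$. Pull $\rho$ back by the increasing bijection $F_\gamma^{-1}\circ\Phi$. This preserves relative entropy and monotone couplings, so (11) follows if the bijection has Lipschitz constant at most $\Lambda=\sqrt{2V}$.

Since $\gamma=\gamma(1)+\beta(1-F_\gamma)$, the required bound reads

$$\varphi(y)\le\Lambda\,[\gamma(1)+\beta(1-\Phi(y))]\qquad(y\in\mathbb R).\tag{12}$$

It is immediate for $\beta=0$, so let $\beta>0$. Put $M(z)=\mathbb E(\xi+z)_+$, which satisfies $M(z)-M(-z)=z$. For every $z$,

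$$\varphi(y)=\mathbb E[\xi;\,\xi>y]\le M(-z)+z(1-\Phi(y)).$$

Take $z=\Lambda\beta$. As $\gamma(1)=\beta/(e^\beta-1)$, it remains to show that $M(-z)\le z/(e^\beta-1)$, or equivalently $M(z)/M(-z)\ge e^\beta$.

At any real argument $r$ we have $M'(r)=\Phi(r)$ and $\mathbb E(\xi+r)_+^2=\Phi(r)+rM(r)$. The Cauchy–Schwarz inequality gives $M^2\le\Phi(\Phi+rM)$, that is, $(\log M)'(r)\ge(\sqrt{r^2+4}-r)/2$. Consequently

$$\log\frac{M(z)}{M(-z)}\ge\int_0^z\sqrt{r^2+4}\,dr\ge\sqrt{\frac{z^4}4+4z^2}=\beta\sqrt{\beta^2V^2+8V}\ge\beta .$$

Here we used the triangle inequality for the integral of the vector $(r,2)$, and then (2). This proves (11).

Combining (9)–(11) with $\theta=1/20$, we arrive at

$$K(\rho)-K(T\rho)\ge\Big[\frac{1-3^{-1/2}}{20}-\frac1{95}\Big]VK(\rho)\ge\frac V{100}\,K(\rho),$$

which is the lower bound in (3).

### 3.3. Slowly relaxing states

Let $m\le1/2$ and fix $\nu<1-m$ close to $1-m$. Let $\rho_\epsilon$ spread mass $\nu$ uniformly over $[0,\epsilon]$ and the remaining mass uniformly over $[b_\epsilon,1]$, with $b_\epsilon$ chosen to make the mean $m$. As $\epsilon\to0$, $b_\epsilon$ tends to a point of $(0,1)$, so

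$$K(\rho_\epsilon)=\nu\log(1/\epsilon)+O(1).$$

The density $T\rho_\epsilon$ gives mass at least $\nu^2$ to $[0,2\epsilon]$, whereas $\gamma$ gives it mass $O(\epsilon)$. Coarse graining to this interval and its complement shows that

$$K(T\rho_\epsilon)\ge\nu^2\log(1/\epsilon)-O(1).$$

Hence $\kappa_\infty(m)\le1-\nu$. Letting $\nu\to1-m$ completes the proof of (3).

By (2), the prefactor in (4) is asymptotic to $\min(m,1-m)\sim1/|\beta|$ as $|\beta|\to\infty$. So in the limit $K\to\infty$ followed by $|\beta|\to\infty$, the bound (4) and these states agree, including the leading constant.

## 4. $H$-theorem for $N$ particles

We now turn to the dynamics (1) itself, with $N\ge3$ and total energy $\mathcal E=Nm$. Let $\mu_{n,s}$ be the uniform probability measure on $\{x\in[0,1]^n:\sum_ix_i=s\}$. The equilibrium is the microcanonical measure $\mu=\mu_{N,\mathcal E}$. For $f\ge0$ write

$$\mathrm{Ent}\,f=\mu[f\log f]-\mu[f]\log\mu[f].$$

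A collision of $i$ and $j$ replaces a density $f$ with respect to $\mu$ by its average $P_{ij}f$ over the collision segment. The evolution is thus $f_{t+1}=\binom N2^{-1}\sum_{i<j}P_{ij}f_t$.

Let $\kappa(N,\mathcal E)$ be the largest number such that, for every $f$ of finite entropy,

$$\mathcal D(f):=\sum_{i<j}\big(\mathrm{Ent}\,f-\mathrm{Ent}\,P_{ij}f\big)\ge\kappa(N,\mathcal E)\,\mathrm{Ent}\,f .$$

We prove that, with $\lambda=\min(\mathcal E,N-\mathcal E)$ and a universal constant $c>0$,

$$\boxed{\ \max(1,c\lambda)\le\kappa(N,\mathcal E)\le\lambda+1.\ }\tag{13}$$

By convexity of the entropy, it follows that

$$\mathrm{Ent}\,f_t\le\exp\Big(-\frac{2c\,\min(m,1-m)\,t}{N-1}\Big)\,\mathrm{Ent}\,f_0 .\tag{14}$$

No symmetry or factorization of $f_0$ is assumed. Since $2t/N$ is the mean number of collisions per particle, the rate per particle is uniform in $N$.

The argument of Section 3 does not apply here, because it used the independence of the colliding particles. Instead we compare the system with its two halves, which are independent once their energies are given. The main task is to show that those energies carry only a small part of the entropy. Below, $C$ denotes universal constants that may change from line to line.

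### 4.1. A contraction criterion

We use the following form of the criterion of Caputo and Salez [11]. Let $P$ be drawn at random from a finite family of conditional expectations under $\mu$, and let $\mathbb E$ denote the average over this choice. Let $\|g\|$ be the Lipschitz constant of $g$ for some norm on $\mathbb R^N$. Then

$$\big\|\mathbb E\log Pe^g\big\|\le\epsilon\|g\|\ \text{ for all Lipschitz }g\quad\Longrightarrow\quad\mathbb E\,\mathrm{Ent}\,Pf\le\epsilon\,\mathrm{Ent}\,f\ \text{ for all }f.\tag{15}$$

We include the short proof. Fix $\epsilon'>\epsilon$ and put $\Psi(f)=\mathbb E\,\mathrm{Ent}\,Pf-\epsilon'\mathrm{Ent}\,f$. For a density with $\log f$ Lipschitz, set $h=\mathbb E\log Pf$ and $f^+=e^{h/\epsilon'}/Z$, where $Z$ normalizes. Two applications of Gibbs' inequality give

$$\Psi(f)=\mu[f(h-\epsilon'\log f)]\le\epsilon'\log Z=\mu[f^+(h-\epsilon'\log f^+)]\le\Psi(f^+).$$

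Each iteration of $f\mapsto f^+$ multiplies $\|\log f\|$ by at most $\epsilon/\epsilon'<1$. The iterates therefore converge uniformly to $1$, and $\Psi(f)\le0$. Any density of finite entropy is an $L^1$ limit of such densities with converging entropies, as one sees by truncation and bounded approximation. Lower semicontinuity of $\mathrm{Ent}\,Pf$ and the limit $\epsilon'\to\epsilon$ finish the proof.

As a first application, take the norm $\frac12\sum_i|x_i|$. Then $\|g\|$ is the essential supremum of $\max_{i,j}|(\partial_i-\partial_j)g|$. At fixed $\alpha$, both outputs of (1) are non-decreasing in $s$, so a collision does not increase distances. Hence $\|\log P_{kl}e^g\|\le\|g\|$ for every pair. In addition, $(\partial_i-\partial_j)\log P_{ij}e^g=0$. For a uniformly chosen pair, (15) thus applies with $\epsilon=1-\binom N2^{-1}$, which means that

$$\kappa(N,\mathcal E)\ge1.\tag{16}$$

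This is the argument of [11], and it gives the first lower bound in (13).

### 4.2. Adding energy to a group of particles

For $x\in[0,1]^n$ put $\lambda(x)=\min\big(\sum_ix_i,\sum_i(1-x_i)\big)$, and let $x_A$ be the restriction of $x$ to a set $A$ of particles. Note that $\lambda(x_A)$ is non-decreasing in $A$. If each particle belongs to $A$ independently with probability $\tau$, Chebyshev's inequality applied to the two sums gives

$$\mathbb P\big(\lambda(x_A)<(1-\delta)\tau\lambda(x)\big)\le\frac2{\delta^2\tau\lambda(x)},\qquad0<\delta<1.\tag{17}$$

We shall construct a random path $x(s)$, $0<s<n$, with non-decreasing coordinates and with $x(s)$ distributed as $\mu_{n,s}$. Its mean velocity $v(x)=\mathbb E[\dot x(s)\mid x(s)=x]$ will satisfy, almost everywhere,

$$v_i\ge0,\qquad\sum_iv_i=1,\qquad\sum_iv_i^2\le C\,(1+\lambda(x))^{-1/2}.\tag{18}$$

The last bound says that added energy is spread over many particles, whatever the configuration.

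*The speed of one particle.* Let $Z_n$ be the density of the sum of $n$ independent uniform variables on $[0,1]$. It is log-concave. For $n\ge2$, the first coordinate under $\mu_{n,s}$ has density

$$\pi_s(x)=Z_{n-1}(s-x)/Z_n(s),\qquad 0\le x\le1.$$

Let $\Pi_s$ be its distribution function and $Q_n(w,s)=\Pi_s^{-1}(w)$. Set also $Q_1(w,s)=s$.

The remaining energy $y=s-x_1$ has density proportional to $Z_{n-1}(y)\mathbf 1_{[0,1]}(s-y)$. By log-concavity of the two factors, both $x_1$ and $y$ have likelihood ratios that are monotone in $s$, as in Efron's theorem [20]. Thus $Q_n$ and $s-Q_n$ are both non-decreasing in $s$. We claim the stronger bound

$$0\le\partial_sQ_n(w,s)\le U(\lambda):=\min(1,C/\lambda),\qquad\lambda=\min(s,n-s).\tag{19}$$

It suffices to treat $\lambda\ge3$. Put $k=n-1$ and $\psi=-\log Z_k$. Fix $y\in[s-1,s]$, and choose $b$ so that $\gamma_b$ has mean $y/k$. A density bounded by $M$ has variance at least $1/(12M^2)$. By (2), the standard deviation of $\gamma_b$ therefore satisfies

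$$\sigma_b\ge\frac{\lambda-1}{\sqrt{12}\,k}.$$

Let $q_j$ be the $j$-fold convolution of $\gamma_b$, so that $q_k(z)\propto e^{-bz}Z_k(z)$. A log-concave density of unit variance is at most $1$ everywhere and at least $1/8$ at its mean [21, Lemma 5.5]. Hence

$$\max q_j\le\frac1{\sigma_b\sqrt j},\qquad q_k(y)\ge\frac1{8\sigma_b\sqrt k}.$$

Being unimodal, $q_j$ has total variation $2\max q_j$. Write $q_k$ as a convolution of three factors, each containing at least $k/5$ summands, and place at most one derivative on each factor. This gives

$$\max|q_k'|\le C(\sigma_b\sqrt k)^{-2},\qquad\max|q_k''|\le C(\sigma_b\sqrt k)^{-3}.$$

It follows that

$$0\le\psi''(y)=\frac{q_k'(y)^2}{q_k(y)^2}-\frac{q_k''(y)}{q_k(y)}\le\frac C{k\sigma_b^2}\le\frac{Cn}{\lambda^2}.$$

The function $\partial_s\log\pi_s(x)=-\psi'(s-x)+\text{const}$ has mean zero under $\pi_s$, and its oscillation on $[0,1]$ is at most $Cn/\lambda^2$. Therefore

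$$|\partial_s\Pi_s|\le\frac{Cn}{\lambda^2}\min(\Pi_s,1-\Pi_s).$$

On the other hand, log-concavity makes $\pi_s\circ\Pi_s^{-1}$ concave, so $\pi_s\ge\min(\Pi_s,1-\Pi_s)\max\pi_s$. The mean of $\pi_s$ is at distance $\lambda/n$ from an endpoint of $[0,1]$, which forces $\max\pi_s\ge n/(2\lambda)$. Since $\partial_sQ_n=-\partial_s\Pi_s/\pi_s$, we obtain (19).

*The path.* Give the particles independent uniform labels, and serve them in decreasing order of label. If $n'$ particles and energy $s'$ remain when particle $i$ is served, give it the energy $Q_{n'}(w_i,s')$. The $w_i$ are independent uniform variables that do not depend on $s$.

For every order, the resulting configuration $x(s)$ has law $\mu_{n,s}$. In particular, at fixed $s$ it is independent of the labels. By induction, each remaining energy $s'$ is a non-decreasing 1-Lipschitz function of $s$. So the coordinates are non-decreasing and $\sum_i\dot x_i=1$.

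Let $A$ be the set of particles served after $i$. By (19),

$$\dot x_i\le U(\lambda(x_{A\cup\{i\}}))\le U(\lambda(x_A)).$$

Given $x$ and the label $\tau$ of particle $i$, each other particle belongs to $A$ independently with probability $\tau$. Removing particle $i$ lowers $\lambda(x)$ by at most one. For $\lambda(x)\ge2$, inequality (17) with $\delta=1/2$ now gives

$$v_i(x)\le\int_0^1\min\Big(1,\frac C{\tau\lambda(x)}\Big)d\tau\le C\,\lambda(x)^{-1/2}.$$

Since $\sum_iv_i^2\le\max_iv_i\le1$, this proves (18).

### 4.3. Entropy carried by the energy of a random half

Let $\xi_1,\dots,\xi_N$ be independent fair signs. Put $L=\{i:\xi_i=1\}$, $S_L=\sum_{i\in L}x_i$ and $P_Lf=\mu[f\mid S_L]$. We show that

$$\mathbb E_L\,\mathrm{Ent}\,P_Lf\le C\,(1+\lambda)^{-1/4}\,\mathrm{Ent}\,f,\qquad\lambda=\min(\mathcal E,N-\mathcal E).\tag{20}$$

We apply (15) with the Euclidean norm. For Lipschitz $g$, write $\log P_Le^g=G_L(S_L)$. If $L$ or $L^c$ is empty, $G_L$ is constant and we set $G_L'=0$. Otherwise, $\mu$ conditioned on $S_L=s$ is the product $\mu_{|L|,s}\otimes\mu_{|L^c|,\mathcal E-s}$.

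Realize the two factors by independent paths from Section 4.2. These paths are Lipschitz, and $g$ is differentiable $\mu$-almost everywhere. Thus $G_L$ is Lipschitz and, by Fubini's theorem, for almost every $s$,

$$G_L'(s)=\frac{\mu\big[e^g\,\nabla g\cdot\big(v(x_L),-v(x_{L^c})\big)\,\big|\,S_L=s\big]}{\mu[e^g\mid S_L=s]}.$$

The vector $(v(x_L),-v(x_{L^c}))$ has zero sum, so it is tangent to the energy surface. The numbers $\lambda(x_L)$ and $\lambda(x_{L^c})$ are determined by $L$ and $S_L$. By (18), for almost every $x$,

$$G_L'(S_L)^2\le C\|g\|^2\Big[(1+\lambda(x_L))^{-1/2}+(1+\lambda(x_{L^c}))^{-1/2}\Big].$$

Average over $L$ at fixed $x$. By (17) with $\tau=\delta=1/2$,

$$\mathbb E_L\,G_L'(S_L)^2\le C\|g\|^2(1+\lambda)^{-1/2}.$$

On the energy surface we have $S_L=\frac12\mathcal E+\frac12\sum_i\xi_ix_i$. The gradient of $\mathbb E_LG_L(S_L)$ is therefore the tangential projection of the vector with components $\frac12\mathbb E_L[\xi_iG_L'(S_L)]$. The signs are orthonormal, so Bessel's inequality gives

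$$\big|\nabla\,\mathbb E_LG_L(S_L)\big|^2\le\tfrac14\,\mathbb E_L\,G_L'(S_L)^2\le C\|g\|^2(1+\lambda)^{-1/2}.$$

The energy surface is convex, so this bounds the Lipschitz constant. Inequality (20) now follows from (15).

### 4.4. Bisection

For $r>1$ let

$$\underline\kappa(r)=\inf\{\kappa(n,s):\min(s,n-s)\ge r\}.$$

By (16), $\underline\kappa\ge1$. Take $r$ large, a system with $\lambda\ge r$, and a density $f$ of finite entropy. Put $r'=(1-r^{-1/3})\,r/2$.

Let $\chi_L$ indicate the event that both $\lambda(x_L)$ and $\lambda(x_{L^c})$ are at least $r'$. For fixed $L$, it is a function of $S_L$. For every configuration, (17) with $\tau=1/2$ and $\delta=r^{-1/3}$ gives

$$\mathbb E_L\,\chi_L\ge1-8r^{-1/3}.\tag{21}$$

Fix $L$ and a value of $S_L$ for which $\chi_L=1$. The conditional measure is a product. By tensorization, the entropy of $f$ under it is at most the sum of the mean entropies under its two factors. To each factor we apply the definition of $\underline\kappa(r')$, and then we integrate over these values of $S_L$.

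Each term of $\mathcal D(f)$ is an average of non-negative entropies on collision segments, so the values with $\chi_L=0$ may be discarded. With $H(z)=z\log z-z+1\ge0$, we get

$$\begin{aligned}\sum_{i<j:\ \xi_i=\xi_j}\big(\mathrm{Ent}\,f-\mathrm{Ent}\,P_{ij}f\big)&\ge\underline\kappa(r')\,\mu\big[\chi_L\big(H(f)-H(P_Lf)\big)\big]\\&\ge\underline\kappa(r')\big(\mu[\chi_LH(f)]-\mathrm{Ent}\,P_Lf\big).\end{aligned}$$

Now average over $L$. Each pair has equal signs with probability $1/2$, and $\mu[H(f)]=\mathrm{Ent}\,f$. By (20) and (21),

$$\tfrac12\,\mathcal D(f)\ge\underline\kappa(r')\,(1-Cr^{-1/4})\,\mathrm{Ent}\,f .$$

Taking the infimum over $f$ and over the system, we obtain

$$\frac{\underline\kappa(r)}r\ge(1-Cr^{-1/4})\,\frac{\underline\kappa(r')}{r'}.\tag{22}$$

Choose a universal $r_0$ such that, for $r\ge r_0$, the prefactor is at least $1/2$ and $r'>1$. Iterate (22) until the argument falls below $r_0$, where $\underline\kappa(r)/r\ge1/r_0$. The argument at least halves at each step. The sum of the errors $Cr^{-1/4}$ is therefore bounded by a geometric series, and the product of the prefactors is bounded below by a universal positive constant.

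Hence $\underline\kappa(r)\ge cr$. Together with (16), which covers $\lambda\le1$, this proves the lower bound in (13).

### 4.5. Optimality

By reflection assume $\mathcal E\le N/2$. Put $n=\lfloor\mathcal E\rfloor+1$ and $k=N-n\ge1$. Let $f_\epsilon$ be the normalized indicator of $\{x_1,\dots,x_k\le\epsilon\}$.

Under $\mu$, these $k$ coordinates have density $Z_n(\mathcal E-x_1-\dots-x_k)/Z_N(\mathcal E)$. It is bounded, and it is bounded away from zero near the origin because $0<\mathcal E<n$. At fixed $N$ and $\mathcal E$, it follows that

$$\mathrm{Ent}\,f_\epsilon=k\log(1/\epsilon)+O(1).$$

A density supported on a set of measure $\delta$ has entropy at least $\log(1/\delta)$. If $i,j\le k$ or $i,j>k$, then $P_{ij}f_\epsilon$ is supported on a set of measure $O(\epsilon^k)$. For each of the remaining $kn$ pairs, its support has measure $O(\epsilon^{k-1})$. Therefore

$$\mathcal D(f_\epsilon)\le kn\log(1/\epsilon)+O(1),$$

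and $\kappa(N,\mathcal E)\le n\le\lambda+1$. This completes the proof of (13).

The same states show that the convexity step leading to (14) does not affect the order of the constant. Indeed, the entropy of an average of $\binom N2$ densities is at least their average entropy minus $\log\binom N2$. So the actual Markov chain cannot remove a fraction larger than $(\lambda+1)/\binom N2$ of the entropy in one step, uniformly over initial states.

## 5. Discussion

The bound (3) turns the $H$-theorem of [1] into a proof of thermalization. By Pinsker's inequality, every initial density of finite entropy satisfies

$$\|\rho_t-\gamma\|_{L^1}\le\sqrt{2K(\rho_0)}\,\Big(1-\frac{m(1-m)}{100}\Big)^{t/2}.$$

This establishes the exponential convergence seen in the numerics of [1], with the same guarantee at temperatures $1/\beta$ and $-1/\beta$.

The bound (13) shows that the phenomenon does not depend on the assumption of molecular chaos. It also connects two regimes. When $\mathcal E<1$ the upper bound on the energies is never reached, $\kappa=1$, and the rate per particle is of order $1/N$, as in Kac's model. When the energy is extensive, the rate is of order $\min(m,1-m)$. Up to universal constants, $\kappa$ counts how many particles the energy could fill, or, at negative temperature, how many the vacancies could empty.

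Some questions remain open. We have not determined whether $\kappa_\infty(m)=\min(m,1-m)$, and we have not optimized the constants $1/100$ and $c$. Our constants describe the worst case of a single step, and the rate of relaxation at long times may be larger. It would also be interesting to extend the estimates to non-uniform redistribution laws and to particles with different bounds.
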